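\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{THEOREM}{Theorem}
\renewcommand{\theTHEOREM}{\Alph{THEOREM}}
\theoremstyle{definition}
\newtheorem{Defn}[Theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\rad}{rad}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\frg}{\mathfrak g}
\newcommand{\frl}{\mathfrak l}
\newcommand{\frn}{\mathfrak n}
\newcommand{\frp}{\mathfrak p}
\newcommand{\bv}{\mathbf v}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\sH}{\mathsf H}

\begin{document}
\title[Homological dimensions of cyclotomic Brauer algebras]{Homological dimensions of the cyclotomic Brauer algebra over the complex field}
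\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the cyclotomic Brauer (or Nazarov--Wenzl) algebra over $\C$ is Iwanaga--Gorenstein in every level and degree, for all admissible parameters whose loop values do not all vanish. We give a closed formula for its self-injective dimension. This determines its finitistic and global dimensions, and decides when it is self-injective.
\end{abstract}
\maketitle

\section{Introduction}
All algebras in this paper are over $\C$. Fix $k,r\ge1$ and $\bv=(v_1,\dots,v_k)\in\C^k$. We study the cyclotomic Brauer algebra
\[
B=B_{k,r}((-1)^k\bv)
\]
of Definition~\ref{def}. The sign makes our formulas independent of the parity of $k$. The sequence $\omega=(\omega_a)_{a\ge0}$ of loop values of $B$ is determined by $\bv$, and it vanishes only on the small set described in \eqref{zero}. Our aim is to compute the self-injective, finitistic and global dimensions of $B$.

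The algebra $B$ is cellular \cite{AMR}. Its simple modules and a criterion for semisimplicity were found by Rui and Si \cite{RSi}; for $k=1$ see also \cite{Rui,GW}. Its decomposition numbers are related to parabolic Kazhdan--Lusztig polynomials in \cite{RS1,RS2}, and it is related to categorified $\imath$quantum groups in \cite{BSW,GRS2}. When $k=1$ and $\omega\neq0$, the algebra is quasi-hereditary and Koszul, and its homological invariants are accessible through \cite{CD,ES}. We claim no novelty in that case.

For Schur algebras in the stable range, the global dimension was computed by Totaro \cite{To}, and block by block in \cite{FHK}. We know of no corresponding result for $B$ when $k>1$. Here the global dimension is often infinite, because the module category is only stratified, with degenerate cyclotomic Hecke algebras as strata \cite{GRS1}. A stratification bounds the finitistic dimension. It does not show that $B$ is \emph{Iwanaga--Gorenstein}, that is, of finite injective dimension over itself on both sides; compare \cite{CM}.

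Our first step is to establish this property. By work of Rui and Song \cite{RS1,RS2}, which extends \cite{ES}, the algebra $B$ is an idempotent truncation of an algebra of level $2k$, and hence the endomorphism algebra of a tilting module for $\mathfrak{so}_{2n}$. This tilting module is filtered by modules $N_r,N_{r-2},\dots$ induced from $\mathfrak{gl}_n$. Let $d_j$ be the length of a shortest coresolution of $N_j$ by tilting modules.

\begin{THEOREM}\label{A}
Suppose that $r$ is odd or $\omega\ne0$. Then $B$ is Iwanaga--Gorenstein, and its self-injective dimension is $2d$, where $d=\max\{d_r,d_{r-2},\dots\}$.
\end{THEOREM}

The second step is to compute $d$. For $m\in\Z$, put
\[
(\rho_1(m),\rho_2(m))=
\begin{cases}
\big(\frac{m+3}2,\ m+3\big)&\text{if $m$ is positive and odd,}\\
(|m|+3,\ |m|+5)&\text{otherwise.}
\end{cases}
\]
For $s=1,2$, define
\begin{equation}\label{rs}
r_s=\min\Big(\{\rho_s(2v_i)\mid 2v_i\in\Z\}\cup
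\{|v_i+v_j|+2s\mid i\ne j,\ v_i+v_j\in\Z\}\Big),
\end{equation}
with $\min\emptyset=\infty$. Finally, let
\begin{equation}\label{dv}
d_\bv(r)=
\begin{cases}
0&\text{if } r<r_1,\\
1&\text{if } r_1\le r<r_2,\\
2+\lfloor (r-r_2)/2\rfloor&\text{if } r\ge r_2.
\end{cases}
\end{equation}
The following is our main result.

\begin{THEOREM}\label{B}
Suppose that $\omega\ne0$, or that $r$ is odd and $k\ge3$. Then the self-injective dimension of $B$ is $2d_\bv(r)$.
\end{THEOREM}

The differences $v_i-v_j$, which control the Hecke algebras, do not enter the formula. They only decide whether the global dimension is finite.

\begin{THEOREM}\label{C}
Keep the hypothesis of Theorem~\ref{B}.
\begin{enumerate}
\item The little and big finitistic dimensions of $B$ equal $2d_\bv(r)$.
\item If $v_i-v_j$ is an integer of absolute value less than $r$ for some $i\ne j$, then $B$ has infinite global dimension. Otherwise its global dimension is $2d_\bv(r)$.
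\item $B$ is self-injective if and only if it is symmetric, if and only if $r<r_1$.
\end{enumerate}
\end{THEOREM}

For example, take $\bv=(v,v,-v)$ with $2v\notin\Z$, and $r\ge2$. Then $B$ has infinite global dimension and self-injective dimension $2\lfloor r/2\rfloor$.

Some hypothesis on $\omega$ is needed in Theorem~\ref{B}: the Brauer algebra of degree $3$ with loop value $0$ is semisimple \cite{Rui}, although $r_1=2$. When $\omega=0$, we prove nothing for even $r$. For odd $r$ and $k\le2$ we then obtain only Theorem~\ref{A} and the bound $d\le d_\bv(r)$.

The factor $2$ in Theorem~\ref{A} is modelled on a theorem of Mazorchuk and Ovsienko \cite{MO} on properly stratified algebras with a duality, and we follow them in using the duality for the lower bound. Stratified algebras arising from parabolic induction go back to \cite{FKM}.

In Section~2 we realize $B$ in parabolic category $\mathcal O$ and introduce the modules $N_j$. Theorem~\ref{A} is proved in Section~3, and Theorems~\ref{B} and~\ref{C} in Section~4.

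\section{The cyclotomic Brauer algebra and parabolic category $\mathcal O$}

\subsection{The algebra}
\begin{Defn}[\cite{AMR}]\label{def}
For $\mathbf u\in\C^k$, define $\omega_a$ by
\begin{equation}\label{adm}
\sum_{a\ge0}\omega_au^{-a}+u-\tfrac12=\Big(u-\tfrac12(-1)^k\Big)\prod_{i=1}^k\frac{u+u_i}{u-u_i}.
\end{equation}
The algebra $B_{k,r}(\mathbf u)$ is generated by elements $s_i,e_i$ $(1\le i<r)$ satisfying the relations of the Brauer algebra with loop value $\omega_0$, and by commuting elements $x_1,\dots,x_r$. The element $x_j$ commutes with $s_i$ and $e_i$ for $j\ne i,i+1$, and
\begin{gather*}
s_ix_i-x_{i+1}s_i=e_i-1=x_is_i-s_ix_{i+1},\qquad
e_i(x_i+x_{i+1})=0=(x_i+x_{i+1})e_i,\\
e_1x_1^ae_1=\omega_ae_1,\qquad (x_1-u_1)\cdots(x_1-u_k)=0.
\end{gather*}
\end{Defn}

By \cite[Theorem~5.5]{AMR}, this algebra has a basis of $k^r(2r-1)!!$ elements whose structure constants are polynomials in $\mathbf u$. It has an anti-involution fixing the generators. Its quotient by the $e_i$ is the degenerate cyclotomic Hecke algebra, which has dimension $k^rr!$ and is symmetric \cite[Theorem~A.2]{BK}.

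Put $P(u)=\prod_i(u+v_i)/(u-v_i)$. Replacing $u$ by $(-1)^ku$ in \eqref{adm} shows that, for the algebra $B$,
\begin{equation}\label{zero}
\omega=0\iff (u-\tfrac12)P(u)=u-\tfrac12(-1)^k.
\end{equation}
Equivalently, the multiset $\bv$ is stable under negation after one entry $\frac12$ is removed when $k$ is odd. These $\bv$ form a closed subset of $\C^k$ of dimension at most $\lfloor k/2\rfloor$.

\subsection{A tilting module}
We order the parameters so that $\operatorname{Re}v_1\le\dots\le\operatorname{Re}v_k$. Fix an integer $Q$, sufficiently large in terms of $r$ and $\bv$. Put $q_i=iQ$ and $n=\sum_iq_i$. Let $\frg=\mathfrak{so}_{2n}$, with natural module $V$, and let $\frp$ be the standard parabolic subalgebra with Levi factor $\mathfrak m=\bigoplus_i\mathfrak{gl}_{q_i}$. The coordinates of a weight thus fall into $k$ blocks.

We use standard facts about $\mathcal O^\frp$ and its duality $\vee$ from \cite[Chapters~9 and~11]{Hum}. A \emph{Verma flag} is a finite filtration by parabolic Verma modules. Tilting modules are self-dual and are determined by their characters. They are closed under taking summands and tensoring with finite-dimensional modules.

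For a $k$-partition $\lambda$ with $|\lambda|\le r+1$, let $M(\lambda)$ be the parabolic Verma module whose $\rho$-shifted highest weight $\mathbf y$ has $i$th block
\begin{equation}\label{entries}
v_i+\tfrac12-h+\lambda^{(i)}_h\qquad(1\le h\le q_i).
\end{equation}
Call a positive root $\beta$ \emph{active} if it is not a root of $\mathfrak m$, if $\langle\mathbf y,\beta^\vee\rangle\in\Z_{>0}$, and if no block of $s_\beta\mathbf y$ has a repeated entry. Jantzen's criterion \cite[Theorem~9.13]{Hum} shows that $M(\lambda)$ is simple if there is no active root, and is not simple if there is exactly one. It is tilting if and only if it is simple.

The next lemma is a version of \cite[Theorem~B]{RS2} for our choice of the $q_i$.

\begin{Lemma}
The module $M=M(\emptyset)$ is simple.
\end{Lemma}
\begin{proof}
If $i<j$ and $v_i-v_j\in\Z$, every entry of block $i$ occurs in block $j$. Exchanging two unequal entries of these blocks therefore creates a repetition in block $j$.

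Now let $y,z$ be entries in different positions with $y+z\in\Z_{>0}$, and say $y\ne0$. Since $Q$ is large, $-y=z-(y+z)$ occurs in the block of $z$, in a third position. The reflection replaces $z$ by $-y$ and creates a repetition. So no root is active.
\end{proof}

The box in row $h$ and column $l$ of component $i$ has \emph{content} $v_i+l-h$. Let $\cont(\lambda)$ be the multiset of contents of $\lambda$. We write $\Sigma\kappa$ for the sum of a multiset $\kappa$. Let $\gamma$ be half the Casimir element, shifted by a constant so that it kills $M$. It acts on a module with $\rho$-shifted highest weight $\mathbf y$ by $\frac12\sum_a y_a^2$ plus a fixed constant. Hence it acts on $M(\lambda)$ by $\Sigma\cont(\lambda)$.

For $|\lambda|\le r$, the Verma factors of $M(\lambda)\otimes V$ are of two kinds. There are the $M(\mu)$ with $\mu$ obtained by adding or removing a box. There are also $k$ factors obtained by lowering the last entry of a block, on which $\gamma$ acts by $\Sigma\cont(\lambda)+q_i-v_i$.

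Call a number \emph{small} if its absolute value is less than $Q/2$, and call a module small if all eigenvalues of $\gamma$ on it are small. Let $EY$ be the largest small summand of $Y\otimes V$. Then $E$ is an exact self-adjoint functor on small modules, and $EM(\lambda)$ has exactly the factors of the first kind. We define tilting modules and additive categories
\[
T_j=E^jM,\qquad \cT_j=\add(T_j\oplus T_{j-2}\oplus\cdots).
\]

Put $v_i'=q_i-v_i$. The numbers $v_i'\pm v_j$ and $v_i'+v_j'$, and the numbers $v_i'-v_j'$ for $i\neq j$, all have absolute value greater than $Q/2$. Also $M$ is simple and the $q_i$ are large. These facts verify the hypotheses of the following two results of Rui and Song.

\begin{Theorem}\label{RS}
\begin{enumerate}
\item \textup{\cite[Theorem~5.4]{RS1}} For $2j\le Q$, there is an isomorphism $B_{2k,j}(\bv,\bv')^{\rm op}\cong\End_\frg(M\otimes V^{\otimes j})$. The $s_i$ and $e_i$ act by the flips and contractions. The element $x_i$ acts by $\gamma_i-\gamma_{i-1}$, where $\gamma_i$ is the action of $\gamma$ on the factor $M\otimes V^{\otimes i}$.
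\item \textup{\cite[Theorem~A]{RS2}} Let $e\in B_{2k,r}(\bv,\bv')$ be the projection onto the joint generalized eigenspaces of $x_1,\dots,x_r$ with all eigenvalues small. Then $B\cong eB_{2k,r}(\bv,\bv')e$.
\end{enumerate}
\end{Theorem}

By the description of the Verma factors above, the image of $e$ is $T_r$. Therefore
\begin{equation}\label{iso}
B\cong B^{\rm op}\cong\End_\frg(T_r).
\end{equation}

\begin{Lemma}\label{morita}
If $\omega\ne0$, then $M$ is a summand of $T_2$. If $r$ is odd or $\omega\ne0$, then $\cT_r=\add T_r$.
\end{Lemma}
\begin{proof}
Since $E$ is self-adjoint, it is a summand of $E^3$. So it suffices to prove the first claim.

Let $\omega'_a$ be the loop values for $(\bv,\bv')$, and put $R(u)=\sum_a\omega'_au^{-a-1}$. The composite $\mathrm{ev}\circ x_1^a\circ\mathrm{coev}$ is the scalar $\omega_a'$ on $M$. Let $\pi$ be the projection of $M\otimes V$ onto $T_1$, which is a polynomial in $x_1$. Then $\mathrm{ev}\circ\pi x_1^a\circ\mathrm{coev}$ factors through $T_2$. It equals the sum of the residues of $u^aR(u)$ at the small poles.

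If $M$ is not a summand of $T_2$, all these sums vanish, so $R$ has no small pole. By \eqref{adm},
\[
uR(u)+u-\tfrac12=(u-\tfrac12)P(u)P'(u),
\]
where $P'=\prod_i(u+v_i')/(u-v_i')$ has no small zero or pole and $P'(0)=(-1)^k$. Thus $(u-\frac12)P(u)$ is a monic linear polynomial with constant term $-\frac12(-1)^k$. By \eqref{zero}, $\omega=0$.
\end{proof}

\subsection{Modules induced from $\mathfrak{gl}_n$}
Write $V=W\oplus W^*$ and $\frg=\frn^-\oplus\frl\oplus\frn$, where $\frl=\mathfrak{gl}(W)\supseteq\mathfrak m$ and $\frn\cong\Lambda^2W$ lies in $\frp$. Let $\Ind$ be parabolic induction from $\frl$. Then $M(\lambda)=\Ind M_\frl(\lambda)$ for a parabolic Verma module $M_\frl(\lambda)$ of $\frl$. We grade modules by the centre of $\frl$, so that $M_\frl(\lambda)$ has degree $|\lambda|$ and $\frn$ raises degrees by $2$.

The module $M_\frl(\emptyset)$ is simple, since $M$ is. Put
\[
X_j=M_\frl(\emptyset)\otimes W^{\otimes j},\qquad N_j=\Ind X_j,\qquad H_j=\End_\frl(X_j)=\End_\frg(N_j).
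\]
Then $X_j$ is a tilting $\frl$-module. Its Verma factors are the $M_\frl(\lambda)$ with $|\lambda|=j$, and the multiplicity is the number $f^\lambda$ of standard tableaux.

\begin{Lemma}\label{sym}
For $j\le r$, the algebra $H_j$ is a degenerate cyclotomic Hecke algebra. In particular, it is symmetric.
\end{Lemma}
\begin{proof}
The module $X_j$ is the degree $j$ part of the tilting module $M\otimes V^{\otimes j}$. It generates a copy of $N_j$, and the quotient has a Verma flag. So restriction maps $\End_\frg(M\otimes V^{\otimes j})$ onto $H_j$. The $e_i$ and $\prod_i(x_1-v_i)$ vanish on $X_j$. By Theorem~\ref{RS}(1), $H_j$ is a quotient of the Hecke algebra with parameters $\bv$. Finally, $\dim H_j=\sum_\lambda(f^\lambda)^2=k^jj!$.
\end{proof}

\begin{Lemma}\label{ses}
For $0\le j\le r$, there is an exact sequence
\[
0\to N_{j+1}\to EN_j\to N_{j-1}^{\oplus kj}\to0.
\]
\end{Lemma}
\begin{proof}
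The module $N_j\otimes V$ has the submodule $N_{j+1}$, with quotient $\Ind(X_j\otimes W^*)$. The small part of the quotient is $\Ind Z$ for a summand $Z$ of $X_j\otimes W^*$. The Verma factors of $Z$ are the $M_\frl(\mu)$ with $|\mu|=j-1$, with multiplicity $\sum_{\lambda\supset\mu}f^\lambda=kjf^\mu$. Since $Z$ is tilting, $Z\cong X_{j-1}^{\oplus kj}$.
\end{proof}

We compute Ext groups in the category of modules that are direct sums of finite-dimensional simple $\mathfrak m$-modules. Let $\cD$ be its bounded below derived category. There are no higher Ext groups from a module with a Verma flag to the dual of such a module, over $\frg$ or over $\frl$.

\begin{Lemma}\label{CE}
Let $X\in\add X_i$, and let $X^\bullet$ be a bounded below complex in $\add X_j$. The groups $\Hom_\cD(\Ind X,\Ind X^\bullet[t])$ are the cohomology of a double complex with columns
\[
\Hom_\frl(X,\Lambda^a\frn^*\otimes S^b\frn^-\otimes X^\bullet),\qquad 2a+2b=j-i,
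\]
placed in degree $a$. In particular, $\Ext^t(N_i,N_j)=0$ if $2t>j-i$.
\end{Lemma}
\begin{proof}
The exact functor $\Ind$ is left adjoint to the functor of $\frn$-invariants. The derived functor of the latter is given by the Chevalley--Eilenberg complex $\Lambda^\bullet\frn^*\otimes-$. Apply it to $\Ind X^\bullet=S(\frn^-)\otimes X^\bullet$ and take the part of degree $i$. All terms of this part are tilting $\frl$-modules, so they are acyclic for $\Hom_\frl(X,-)$.
\end{proof}

For a module $Y$ with a Verma flag, let $\delta(Y)$ be the least $s\ge0$ such that $\Ext^t(Y',Y)=0$ for all $t>s$ and all $Y'$ with a Verma flag. Then $\delta(Y)=0$ if and only if $Y$ is tilting. By adjunction, $\delta(Y\otimes V)\le\delta(Y)$. Put $d_j=\delta(N_j)$. Lemma~\ref{ses} gives
\begin{equation}\label{rec}
d_0=d_1=0,\qquad d_{j+1}\le\max(d_j,\ d_{j-1}+1).
\end{equation}
The next lemma shows that this agrees with the definition in the introduction.

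\begin{Lemma}\label{cores}
Let $j\le r$. The module $T_j$ is filtered by copies of $N_j,N_{j-2},\dots$. There is an exact sequence $0\to N_j\to Y^0\to\dots\to Y^{d_j}\to0$ with $Y^s\in\cT_j$, with radical maps between the $Y^s$, and with $\Ext^{d_j}(Y^{d_j},N_j)\ne0$.
\end{Lemma}
\begin{proof}
The filtration comes from Lemma~\ref{ses}. Given finite coresolutions of $N_j$ and $N_{j-1}$, apply $E$ to the first and lift the map $EN_j\to N_{j-1}^{\oplus kj}$ to a chain map. The shifted cone is a coresolution of $N_{j+1}$ in $\cT_{j+1}$.

Now remove contractible summands, and let $Y^s$ be the last nonzero term in the coresolution of $N_j$. Then $d_j\le s$. The identity of $Y^s$ is not a radical map, so it gives a nonzero class in $\Ext^s(Y^s,N_j)$. Hence $s=d_j$.
\end{proof}

\section{The Gorenstein property}
In this section $r$ is odd or $\omega\ne0$. Write $T=T_r$, $A=\End_\frg(T)$ and $J=\{r,r-2,\dots\}\cap\Z_{\ge0}$. By Lemma~\ref{morita}, $\cT_j\subseteq\add T$ for $j\in J$.

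\subsection{Two lemmas}
For $Y\in\add T$, let $G_jY$ be the degree $j$ part of $Y/\frn^-Y$. Let $Y_{\ge j}$ be the submodule generated by the vectors of degree at least $j$.

\begin{Lemma}\label{filt}
For $j\in J$, we have $G_jY\in\add X_j$. There are natural isomorphisms
\[
Y_{\ge j}/Y_{\ge j+2}\cong\Ind G_jY,\qquad
\Hom_\frg(Y,N_j^\vee)\cong\Hom_\frl(G_jY,X_j^\vee).
\]
\end{Lemma}
\begin{proof}
We have $\Ext^1(N_i,N_j)=0$ for $i\ge j$. So the filtration of $T$ in Lemma~\ref{cores} can be rearranged into layers that are direct sums of copies of $N_r,N_{r-2},\dots$, starting from the bottom. Its terms are then the $T_{\ge j}$. The layers are free over $U(\frn^-)$, so the $j$th layer is $\Ind G_jT$. The construction is functorial and passes to summands. The second isomorphism is the dual of Frobenius reciprocity.
\end{proof}

For a bounded below complex $X^\bullet$ in $\add X_j$, define
\[
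\sH^s(X^\bullet)=H^s\Hom_\frl(X_j,X^\bullet),\qquad
\Phi^t(X^\bullet)=\Hom_\cD(T,\Ind X^\bullet[t]).
\]
The first is a right $H_j$-module. The main point of the following lemma is that $X^\bullet$ need not be bounded above.

\begin{Lemma}\label{top}
Let $j\in J$, and suppose that $\sH^s(X^\bullet)=0$ for $s>h$. Then $\Phi^t(X^\bullet)=0$ for $t>h+d_j$. Moreover, composition gives an isomorphism
\begin{equation}\label{comp}
\sH^h(X^\bullet)\otimes_{H_j}\Ext^{d_j}(T,N_j)\longrightarrow\Phi^{h+d_j}(X^\bullet).
\end{equation}
\end{Lemma}
\begin{proof}
Apply Lemma~\ref{CE} with $X=X_i$. The column in degree $a$ is $\Hom_\frl(X_i\otimes F,X^\bullet)$, where $F=\Lambda^a(\Lambda^2W)\otimes S^b(\Lambda^2W)$. In characteristic zero, $F$ is a summand of $W^{\otimes(j-i)}$. So this column is a summand of $\Hom_\frl(X_j,X^\bullet)$ and is exact above degree $h$. Since $T$ is filtered by the $N_i$ and $a\le r$, we get $\Phi^t(X^\bullet)=0$ for $t-h>r$.

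We improve this by descending induction on $t-h$, for all complexes at once. Choose a sum $X'$ of copies of $X_j$ and a chain map $X'[-h]\to X^\bullet$ that is surjective on $\sH^h$. Its cone $Z^\bullet$ satisfies $\sH^s(Z^\bullet)=0$ for $s>h-1$. There is an exact sequence
\[
\Phi^{t-1}(Z^\bullet)\to\Ext^{t-h}(T,\Ind X')\to\Phi^t(X^\bullet)\to\Phi^t(Z^\bullet).
\]
If $t-h>d_j$, the second term is zero, and the last is zero by induction. This proves the vanishing.

For $t-h=d_j$ the last term is still zero, so \eqref{comp} is surjective. The same holds for $Z^\bullet$, with $h-1$ in place of $h$. Now tensor the exact sequence
\[
\sH^{h-1}(Z^\bullet)\to\Hom_\frl(X_j,X')\to\sH^h(X^\bullet)\to0
\]
with $\Ext^{d_j}(T,N_j)$, and map it to the previous sequence by composition. The first map is surjective and the second is bijective. Hence the third is bijective.
\end{proof}

\subsection{The self-injective dimension}
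We regard a finite-dimensional left $A$-module $L$ as the additive functor $Y\mapsto\Hom_\frg(T,Y)\otimes_AL$ on $\add T$. A projective resolution of $L$ has the form $\Hom_\frg(T^\bullet,-)$ for a complex $T^0\to T^1\to\cdots$ in $\add T$. Then
\begin{equation}\label{extA}
\Ext^t_A(L,A)=H^t\Hom_\frg(T,T^\bullet)=\Hom_\cD(T,T^\bullet[t]).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{A}]
Let $L$ and $T^\bullet$ be as above. By Lemma~\ref{filt}, $T^\bullet$ has a finite filtration by subcomplexes, with layers $\Ind G_jT^\bullet$.

Fix $j\in J$, and let $Y^\bullet$ be the coresolution of $N_j$ in Lemma~\ref{cores}. Its dual is a finite resolution of $N_j^\vee$, which stays exact under each $\Hom_\frg(T^s,-)$. Computing the homology of $\Hom_\frg(T^\bullet,Y^{\bullet\vee})$ in two ways gives
\begin{equation}\label{two}
H_s\Hom_\frl(G_jT^\bullet,X_j^\vee)\cong H_s\,L(Y^{\bullet\vee}).
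\end{equation}
This is $H_j$-linear, since endomorphisms of $N_j$ lift to $Y^\bullet$ uniquely up to homotopy. A symmetrizing trace on $H_j$ gives an isomorphism of right $H_j$-modules
\begin{equation}\label{dual}
\Hom_\frl(X_j,X)\cong\Hom_\frl(X,X_j)^*,
\end{equation}
natural in $X\in\add X_j$. As $X_j^\vee\cong X_j$, we conclude that $\sH^s(G_jT^\bullet)=0$ for $s>d_j$. By Lemma~\ref{top},
\begin{equation}\label{van}
\Phi^t(G_jT^\bullet)=0\qquad\text{for }t>2d_j.
\end{equation}
Hence $\Ext_A^t(L,A)=0$ for all $L$ and all $t>2d$.

For the reverse inequality, let $j\in J$ be minimal with $d_j=d$. Choose an indecomposable summand $T'$ of $Y^d$, and take the simple functor
\[
L=\Hom_\frg(T',-)/\rad(T',-).
\]
The differentials of $L(Y^\bullet)$ vanish. So $U=H^dL(Y^\bullet)$ is a nonzero left $H_j$-module. It is a quotient of $\Ext^d(T',N_j)$, and hence of $\Ext^d(T,N_j)$.

The functor $Y\mapsto L(Y^\vee)^*$ is simple and nonzero on $T'$, so it is isomorphic to $L$. Thus the right side of \eqref{two} is $U^*$ for $s=d$. Fix an isomorphism $\theta:X_j\to X_j^\vee$, and define an anti-automorphism of $H_j$ by $\tau(g)=\theta^{-1}g^\vee\theta$. By \eqref{two} and \eqref{dual}, $\sH^d(G_jT^\bullet)$ is the right module $U^\tau$, given by $w\cdot\tau(g)=gw$ for $w\in U$.

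Indecomposable tilting modules are self-dual, so $\tau$ sends each primitive idempotent to a conjugate one. Therefore $S^\tau\cong S^*$ for every simple $H_j$-module $S$. Taking a simple quotient $S$ of $U$, we see that $U^\tau\otimes_{H_j}U$ maps onto $S^*\otimes_{H_j}S\ne0$. By \eqref{comp}, $\Phi^{2d}(G_jT^\bullet)\ne0$.

Put $\bar T^\bullet=T^\bullet/T^\bullet_{\ge j+2}$. By \eqref{van}, the layers with index less than $j$ contribute nothing in degree $2d-1$. So $\Phi^{2d}(G_jT^\bullet)$ embeds in $\Hom_\cD(T,\bar T^\bullet[2d])$. The layers with index greater than $j$ contribute nothing in degree $2d+1$. So this group is a quotient of $\Hom_\cD(T,T^\bullet[2d])$. By \eqref{extA}, $\Ext_A^{2d}(L,A)\ne0$.

Thus $A$ has left self-injective dimension $2d$. By \eqref{iso}, the same holds for $B$ on both sides.
\end{proof}

\section{Homological dimensions for arbitrary parameters}
All $k$-partitions in this section have at most $r+1$ boxes.

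\subsection{Critical pairs}
Adding a box of content $c$ changes the $s$th power sum of the entries \eqref{entries} by $(c+\frac12)^s-(c-\frac12)^s$. This polynomial has degree $s-1$, and it is odd when $s$ is even. There are two consequences.

First, the central character of $M_\frl(\lambda)$ determines $\cont(\lambda)$, and conversely. So $X_j=\bigoplus_\kappa X_\kappa$, where $X_\kappa$ has the Verma factors with $\cont(\lambda)=\kappa$. We put $N_\kappa=\Ind X_\kappa$.

Second, if some Ext group between $N_{\kappa'}$ and $N_\kappa$ is nonzero, then $\kappa'$ and $\kappa$ have the same odd power sums. Writing $\kappa(c)$ for the multiplicity of $c$, this means that
\begin{equation}\label{link}
\kappa'(c)-\kappa'(-c)=\kappa(c)-\kappa(-c)\qquad\text{for all }c\in\C.
\end{equation}

Let $c\in\kappa$. Apply the proof of Lemma~\ref{ses} to the summand $X_{\kappa\setminus\{c\}}$, and take the generalized eigenspace of $\gamma$ for the eigenvalue $\Sigma\kappa$. We obtain an exact sequence
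\begin{equation}\label{block}
0\to\Ind X_{\kappa,c}\to Y\to\Ind Z\to0.
\end{equation}
Here $X_{\kappa,c}$ is the part of $X_{\kappa\setminus\{c\}}\otimes W$ with contents $\kappa$, the module $Y$ is a summand of $N_{\kappa\setminus\{c\}}\otimes V$, and $Z\in\add X_{\kappa\setminus\{c,-c\}}$. If this last multiset is undefined, then $Z=0$. Note that $X_\kappa=\bigoplus_cX_{\kappa,c}$.

\begin{Defn}
A pair $\mu\subset\lambda$ is \emph{critical} if $\lambda\setminus\mu$ consists of two boxes whose contents add up to zero and which do not lie in the same row of the same component. We then also call $\lambda$ critical.
\end{Defn}

\begin{Lemma}\label{ext1}
Let $|\kappa|=|\kappa^-|+2$. Then $\Ext^1(N_{\kappa^-},N_\kappa)\ne0$ if and only if there is a critical pair $\mu\subset\lambda$ with $\cont(\mu)=\kappa^-$ and $\cont(\lambda)=\kappa$.
\end{Lemma}
\begin{proof}
Write $\gamma=\gamma'+\sum_\alpha f_\alpha e_\alpha$, where $\gamma'$ is central in $U(\frl)$, and $(e_\alpha)$, $(f_\alpha)$ are dual bases of $\frn$ and $\frn^-$. By Lemma~\ref{CE}, the Ext group is the cokernel of an endomorphism of
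\[
\Hom_\frl(X_{\kappa^-},\frn^-\otimes X_\kappa).
\]
This endomorphism is induced by $w\mapsto\sum_\alpha f_\alpha\otimes e_\alpha w=(\gamma-\gamma')w$. Its only eigenvalue is $\Sigma\kappa-\Sigma\kappa^-$. The Hom space is nonzero exactly when the two tilting modules share a Verma factor. By Pieri's rule, $M_\frl(\mu)$ is a factor of $\Lambda^2W^*\otimes M_\frl(\lambda)$ exactly when $\mu$ is obtained by removing two boxes from different rows.
\end{proof}

\begin{Lemma}\label{tilt}
If $|\kappa|\le r$ and $N_\kappa$ is not tilting, then $\kappa\supseteq\cont(\lambda)$ for some critical $\lambda$.
\end{Lemma}
\begin{proof}
Suppose there is no such $\lambda$. By induction on $|\kappa|$, the middle term of \eqref{block} is tilting. The sequence splits by Lemma~\ref{ext1}. So every $\Ind X_{\kappa,c}$ is tilting.
\end{proof}

We write $[a,b]=\{a,a+1,\dots,b\}$. The set of contents of a nonempty component $\lambda^{(i)}$ is such an interval and contains $v_i$. So if $c$ is one of its contents, then
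\begin{equation}\label{dist}
|\lambda^{(i)}|\ge|c-v_i|+1.
\end{equation}

\begin{Lemma}\label{size}
The two boxes of a critical pair $\mu\subset\lambda$ are in one of the following positions.
\begin{enumerate}
\item They lie in components $i\ne j$. Then $v_i+v_j\in\Z$ and $|\lambda|\ge|v_i+v_j|+2$.
\item They lie in the first column of component $i$. Then $2v_i$ is positive and odd, their contents are $\pm\frac12$, and $|\lambda|\ge v_i+\frac32$.
\item They lie in component $i$, not both in the first column. Then $2v_i\in\Z$ and $|\lambda|\ge|2v_i|+3$.
\end{enumerate}
The least size of a critical $k$-partition is $r_1$. If $|\lambda|<r_2-2$, only \textup{(2)} can occur.
\end{Lemma}
\begin{proof}
Case (1) follows from \eqref{dist}. In case (2) the boxes are adjacent, and the claims follow.

In case (3), let the boxes be $(h,l)$ and $(h',l')$ with $h<h'$. Then $l\ge2$ and $(h+h')-(l+l')=2v_i$. Both $h+h'$ and $l+l'$ are at least $3$, so
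\[
|\lambda|\ge hl+(h'-h)l'\ge h+h'+l+l'-3\ge|2v_i|+3.
\]
The bound in (2) is attained by a column. The other two are attained by the shapes $\lambda^1$ in \eqref{chain} below. The last two claims now follow from \eqref{rs}.
\end{proof}

\subsection{The upper bound}
\begin{Prop}\label{upper}
For all $\bv$ and all $j\le r$, we have $d_j\le d_\bv(j)$.
\end{Prop}
\begin{proof}
Lemmas~\ref{tilt} and~\ref{size} give $d_j=0$ for $j<r_1$. By \eqref{rec}, it remains to show that $d_j\le1$ for $j<r_2$. Suppose that $j<r_2$ is minimal with $d_j\ge2$. Then $d_j=2$ by \eqref{rec}.

Choose $\kappa$ of size $j$ and a sequence \eqref{block} whose left term has $\delta=2$. Its middle term has $\delta\le1$. So it does not split, and its right term is not tilting. By Lemmas~\ref{ext1} and~\ref{tilt}, there are a critical pair $\mu\subset\lambda$ and a critical $\lambda'$ with
\[
\cont(\lambda)=\kappa,\qquad\cont(\lambda')\subseteq\cont(\mu).
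\]

\emph{Step 1: the parameters in $\frac12+\Z$.}
Since $|\lambda'|<r_2-2$, case (2) of Lemma~\ref{size} applies to $\lambda'$. Let $v$ be the least positive parameter in $\frac12+\Z$. Then
\begin{equation}\label{range}
v+\tfrac72\le j<r_2\le2v+3,
\end{equation}
so $v\ge\frac32$.

Let $v_h\in\frac12+\Z$ be negative. We have $|v+v_h|+4>j\ge v+\frac72$, while $v+v_h\le v-\frac12$. Hence $v_h<-v$ and $-v_h>j+v-4\ge j-\frac52$. By \eqref{dist}, we obtain:
\begin{itemize}
\item[$(*)$] No parameter lies in $[-v,v-1]$. In a $k$-partition with at most $j-2$ boxes, every box of content $-\frac12$ lies in a component $h$ with $v_h\ge v$.
\end{itemize}
As $-\frac12\in\cont(\mu)$, there is an $i$ with $v_i\ge v$ such that the first column of $\mu^{(i)}$ has at least $v_i+\frac32$ boxes. Let $\Gamma$ be the set of its top $v_i+\frac32$ boxes. Note that $|\Gamma|\ge3$.

\emph{Step 2: the shape of $\lambda$.}
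Suppose neither box of $\lambda\setminus\mu$ lies in component $i$. Emptying that component leaves a critical pair of size less than $r_2-2$, hence of size at least $v+\frac32$. Then $j\ge2v+3$, against \eqref{range}. If both boxes lie in component $i$, we are in case (3) of Lemma~\ref{size}, because $\Gamma\subseteq\mu$. Again $j\ge2v+3$.

So one box lies in component $i$ and has content $c\in\frac12+\Z$, and the other lies in a component $h\ne i$. By \eqref{dist}, $|\lambda^{(h)}|\ge|c+v_h|+1$.

Suppose $c\ge-\frac12$. We claim that $|\lambda^{(i)}|\ge|c-v_i|+3$. For $c>v_i$, count $\Gamma$ and the first row. For $\frac12\le c\le v_i$, count $\Gamma$ and the given box. For $c=-\frac12$, count $\Gamma$, the given box and the box $(1,2)$. The claim gives $j\ge|v_i+v_h|+4\ge r_2$, which is impossible.

Thus $b=-c\ge\frac32$, and $j\ge v_i+b+|v_h-b|+2$. If $v_h\le b-1$, this is again at least $|v_i+v_h|+4$. So $v_h\ge b$ and $j\ge v_i+v_h+2$. By \eqref{range}, we must have $v_i=v_h=v$ and $j=2v+2$. Hence $\lambda$ consists of two columns, and
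\[
\kappa=[-b,v]\sqcup[b,v],\qquad\tfrac32\le b\le v.
\]

\emph{Step 3: the source of the Ext group.}
By Lemmas~\ref{cores} and~\ref{CE}, $\Ext^2(N_{\kappa'},N_\kappa)\ne0$ for some $\kappa'=\cont(\mu')$ with $|\mu'|\le j-4$. By \eqref{link}, $\kappa'$ is the union of
\[
\kappa_0=[b,v]\sqcup[b+1,v]
\]
and a multiset stable under negation. We show that $\kappa'=\kappa_0$.

Otherwise $\mu'$ has two boxes, possibly equal, with opposite contents. If they were in different components, \eqref{dist} would give $|\mu'|\ge r_2-2$. So they lie in one component $h$, and $2v_h\in\Z$.

If $v_h\in\Z$, then $-v_h\in\kappa'$ by \eqref{link}. For the reason just given, it occurs in component $h$. Hence $|\mu'|\ge|2v_h|+1\ge r_2-4>j-4$.

If $v_h\notin\Z$, then component $h$ has the content $-\frac12$. By $(*)$ it has all contents in $[-\frac12,v]$. By \eqref{link}, $\kappa'$ contains $[1-b,b-1]$. Hence $|\mu'|\ge|\kappa_0|+2b-1=j-2$. Both cases are impossible.

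\emph{Step 4: the contradiction.}
By $(*)$, a $k$-partition with all contents in $[-v,v]$ consists of columns, in components with parameter $v$. So the $k$-partitions with contents $\kappa_0$ agree up to a permutation of components. Each has a unique box of content $b$, and this box is removable. It follows that the tilting modules $X_{\kappa_0}$ and $X_{\kappa_0,b}$ have proportional characters. They therefore have the same indecomposable summands, and $\Ext^2(\Ind X_{\kappa_0,b},N_\kappa)\ne0$.

Use \eqref{block} for $(\kappa_0,b)$, the equality $\delta(N_\kappa)=2$, and adjunction. We get
\[
\Ext^2(N_{\kappa_0\setminus\{b\}},N_\kappa\otimes V)\ne0.
\]
Only the generalized eigenspace of $\gamma$ for $\Sigma\kappa-b$ contributes. By Lemma~\ref{ses}, it is an extension of a module in $\add N_{j-1}$ by a summand of $N_{\kappa\sqcup\{-b\}}$. The latter module is zero, because two columns reaching the content $-b$ would both contain the content $\frac12$, whereas $\kappa(\frac12)=1$. Thus $d_{j-1}\ge2$, contrary to the choice of $j$.
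\end{proof}

\subsection{The lower bound}
Recall that $d=\max\{d_r,d_{r-2},\dots\}$.

\begin{Lemma}\label{parity}
If $\omega\ne0$, then $d_j\le d$ for all $j\le r$.
\end{Lemma}
\begin{proof}
Let $r-j$ be odd and $s=d_j\ge1$. By Lemma~\ref{cores}, $\Ext^s(T_i,N_j)\ne0$ for some $i$. By Lemma~\ref{morita}, we may take $i\ge1$. Then $\Ext^s(T_{i-1},EN_j)\ne0$ by adjunction. Lemma~\ref{ses} gives $s\le\max(d_{j+1},d_{j-1})\le d$.
\end{proof}

\begin{Prop}\label{lower}
Suppose that $\omega\ne0$, that no $v_i-v_j$ with $i\ne j$ is an integer, and that exactly one sum $m=v_i+v_j$ with $i\le j$ is an integer. Then $d=d_\bv(r)$.
\end{Prop}
\begin{proof}
Different $k$-partitions now have different multisets of contents. So $N_{\cont(\lambda)}$ is a sum of copies of $M(\lambda)$, and Lemma~\ref{parity} gives $\delta(M(\lambda))\le d$ for $|\lambda|\le r$. By Lemma~\ref{ext1}, $\delta(M(\lambda))\ge1$ if $\lambda$ is critical. Together with Proposition~\ref{upper}, this settles the case $r<r_2$.

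Put $\alpha=\max(-m,0)$ and $\beta=\max(m,0)$. For $t\ge0$, define $\lambda^t$ by the following components, the others being empty:
\begin{equation}\label{chain}
\begin{cases}
(\alpha+t)\text{ in component }i,\quad(1^{\beta+t})\text{ in component }j&\text{if }i<j,\\
(\alpha+t+1,1^{\beta+t})\text{ in component }i&\text{if }i=j.
\end{cases}
\end{equation}
For $t\ge1$, the last box of the row and the last box of the column have opposite contents. So $\lambda^{t-1}\subset\lambda^t$ is critical. Let $\nu$ be obtained from $\lambda^t$ by removing the last box of the column. We claim that $M(\nu)$ is simple.

An active root must be a sum of two coordinates, from blocks $i$ and $j$. Write the corresponding entries as $y=v_i-\frac12+a$ and $z=v_j-\frac12+b$, taking $a>b$ if $i=j$. Then $-y=v_j-\frac12+a'$ with $a'=1-m-a$, and the condition $y+z>0$ says that $a'<b$. We may ignore the lower ends of the blocks, since $Q$ is large.
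\begin{itemize}
\item If $i<j$, then $a\in\{\alpha+t\}\cup\Z_{\le-1}$, and block $j$ corresponds to $\Z_{\le1}\setminus\{2-\beta-t\}$. This set contains $a'$, because $a\ne\alpha+t-1$.
\item If $i=j$, the block corresponds to $\{\alpha+t+1\}\cup(\Z_{\le0}\setminus\{1-\beta-t\})$. This set contains $a'$, because $a\ne\alpha+t$.
\end{itemize}
In both cases $-y$ occurs in the block of $z$ in a third position. So no root is active, which proves the claim.

The generalized eigenspace $Y$ of $\gamma$ on $M(\nu)\otimes V$ for $\Sigma\cont(\lambda^t)$ is therefore tilting. Its Verma flag is
\[
0\to M(\lambda^t)\to Y\to M(\lambda^{t-1})\to0.
\]
Hence $\delta(M(\lambda^t))=\delta(M(\lambda^{t-1}))+1$ whenever $M(\lambda^{t-1})$ is not tilting. Since $\lambda^1$ is critical, $\delta(M(\lambda^t))\ge t$. Unless $i=j$ and $m$ is positive and odd, we have $|\lambda^t|=r_2+2(t-2)$, and so $d\ge d_\bv(r)$.

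In the remaining case $\lambda^0=(1^{m+1})$. Put $p=(m+1)/2$. The entries of block $i$ of its weight are those of $\Z_{\le p}\setminus\{-p\}$ down to the end of the block. There is exactly one active root, given by the entries $p$ and $0$. Thus $M(\lambda^0)$ is not tilting, and $\delta(M(\lambda^t))\ge t+1$. Here $|\lambda^t|=r_2+2(t-1)$, so again $d\ge d_\bv(r)$. The reverse inequality is Proposition~\ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Put $g=2d_\bv(r)$. By Theorem~\ref{A} and Proposition~\ref{upper}, the self-injective dimension is at most $g$. We may assume $g>0$.

Choose a hyperplane $\Pi=\{\mathbf w\mid w_i+w_j=m\}$ through $\bv$, with $i\le j$ and $m\in\Z$, that realizes the minimum in \eqref{rs}. Here we use $s=2$ if $r\ge r_2$, and $s=1$ otherwise. By the hypothesis and \eqref{zero}, $\omega$ does not vanish identically on $\Pi$. So the points $\mathbf w\in\Pi$ to which Proposition~\ref{lower} applies are Zariski dense. They satisfy $d_{\mathbf w}(r)=d_\bv(r)$.

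At such a point, the algebra $B_{\mathbf w}=B_{k,r}((-1)^k\mathbf w)$ has self-injective dimension $g$. Its dual $B_{\mathbf w}^*$ then has projective dimension $g$, so
\[
\Ext^g_{B_{\mathbf w}}(B_{\mathbf w}^*,B_{\mathbf w})\ne0.
\]
This group is computed by a bar complex whose matrices are polynomial in $\mathbf w$. Its nonvanishing is therefore a closed condition, and it holds at $\bv$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
For an Iwanaga--Gorenstein algebra, both finitistic dimensions equal the self-injective dimension \cite{Iw}. This gives (1).

A cellular algebra has finite global dimension if and only if it has as many simple modules as cell modules \cite{KX}. By \cite[Theorem~3.12]{RSi}, the simple $B$-modules correspond to those of the degenerate cyclotomic Hecke algebras of degrees $r,r-2,\dots$. The same is true of the cell modules. So the global dimension is finite exactly when these Hecke algebras are semisimple, which is the stated condition on the $v_i-v_j$ \cite[Section~6]{AMR}. A finite global dimension equals the self-injective dimension, and (2) follows.

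By Theorem~\ref{B}, $B$ is self-injective if and only if $r<r_1$. In that case all $N_j$ with $j\le r$ are tilting, and $\add T_r=\add\bigoplus_{j\in J}N_j$. We have $\Hom_\frg(N_i,N_j)=0$ for $i>j$, and by self-duality also for $i<j$. Thus $B$ is Morita equivalent to $\prod_{j\in J}H_j$, which is symmetric by Lemma~\ref{sym}. This proves (3).
\end{proof}

\end{document}
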